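# The law of the principal components of sample covariance matrices with arbitrary population

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the eigenvectors of $Q=TXX^*T^*$, where $X$ has independent entries and $T$ is an arbitrary deterministic matrix. We assume nothing about the spectrum of $\Sigma=TT^*$, and only that the dimension is at most polynomial in the sample size. The main result is that the generalized components of the $a$-th eigenvector are asymptotically jointly Gaussian, with an explicit covariance, under a single condition which says that this covariance is nearly constant over one level spacing. The condition allows bulk points, edges and cusps. When $\Sigma-I$ has bounded rank, the result extends the law of Bloemendal, Knowles, Yau and Yin to the bulk and to critical spikes. We also prove large deviation bounds for all eigenvectors and every $\Sigma$.

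## 1. Introduction

Let $Q$ be the sample covariance matrix of $N$ independent observations of a centred vector in $\mathbb R^M$ with covariance $\Sigma$. In high dimension the eigenvectors $\boldsymbol\xi_a$ of $Q$ differ substantially from those of $\Sigma$, and one would like to know the distribution of the generalized components $\langle\mathbf w,\boldsymbol\xi_a\rangle$. Bloemendal, Knowles, Yau and Yin [BKYY] determined it for non-outlier eigenvectors near the spectral edge, assuming that $\Sigma-I$ has bounded rank. This paper treats arbitrary $\Sigma$, and eigenvectors throughout the spectrum.

### 1.1. Definition of model

Let $X$ be a real $M'\times N$ matrix with independent entries such that
$$
\mathbb E X_{i\mu}=0,\qquad \mathbb E X_{i\mu}^2=N^{-1},\qquad \mathbb E|\sqrt N X_{i\mu}|^p\le C_p\ \ (p\in\mathbb N),\qquad M'\le N^C. \tag{1.1}
$$
Let $T$ be a real deterministic $M\times M'$ matrix, and set
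$$Q=TXX^*T^*,\qquad \Sigma=TT^*.$$
After restricting to the range of $T$, we may assume that $\Sigma$ is invertible. Its eigenvalues are $\sigma_1\ge\dots\ge\sigma_M>0$, and $w_i$ are the components of a vector $\mathbf w$ in its eigenbasis. The eigenvalues of $Q$ are $\lambda_1\ge\lambda_2\ge\cdots$, with orthonormal eigenvectors $\boldsymbol\xi_a$. We put $K=M\wedge N$.

### 1.2. Sketch of the behaviour of the eigenvectors

For $z=E+i\eta\in\mathbb C_+$, let $m=m(z)$ be the unique solution in $\mathbb C_+$ of
$$
z=-\frac1m+\frac1N\sum_i\frac{\sigma_i}{1+\sigma_i m}. \tag{1.2}
$$
It is the Stieltjes transform of a probability measure $\varrho$ on $[0,\infty)$, which has a continuous density of total mass $K/N$ on $(0,\infty)$ [SB, SC]. Define
$$
v(z)=-\frac1{m(z)},\qquad \ell(z)=N\eta\operatorname{Im}m(z),\qquad V(z)=\frac{|v(z)|^2}{N|z|}\,\frac{\Sigma}{|\Sigma-v(z)|^2},
$$
and $V_{\mathbf w}(z)=\langle\mathbf w,V(z)\mathbf w\rangle$.

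The function $\ell$ is a smoothed count of the eigenvalues within distance $\eta$ of $E$. For $E>0$ it increases in $\eta$ from $0$ to $N$. For $1\le a\le K$ we define the classical location $\gamma_a$ and the local spacing $\eta_a$ by
$$
\gamma_a=\max\{x:N\varrho([x,\infty))\ge a-\tfrac12\},\qquad z_a=\gamma_a+i\eta_a,\qquad \ell(z_a)=1 .
$$

On average over many indices, $\boldsymbol\xi_a\boldsymbol\xi_a^*$ is described by $V$ [LP]. One therefore expects $\boldsymbol\xi_a$ to resemble a Gaussian vector with covariance $V(z_a)$. However, $\lambda_a$ fluctuates at least on the scale $\eta_a$, so this is plausible only if $V$ is nearly constant on that scale. We control its relative variation by
$$
\Delta_a=\frac{\eta_a}{\gamma_a}+\frac{\eta_a|v'(z_a)|}{\operatorname{dist}(v(z_a),\mathcal P)},\qquad \mathcal P=\{0,\sigma_1,\dots,\sigma_M\}. \tag{1.3}
$$

### 1.3. Summary of previous related results

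In the spiked model one writes $\phi=M/N$ and $\sigma_i=1+\phi^{1/2}d_i$, with boundedly many $d_i\ne0$. An outlier appears when some $d_i$ crosses $1$ [BBP], and its eigenvector concentrates on a cone [Pa]. The paper [BKYY] gives large deviation bounds for the eigenvectors when $\log M\asymp\log N$. Its Theorem 2.20 gives the Gaussian law for non-outlier indices
$$
a\le K^{1-\tau}d_*^3,\qquad d_*=\min_i|d_i-1|. \tag{1.4}
$$
The fluctuations of outlier eigenvectors were found in [BDWW]. For Gaussian ensembles with critical spikes, the law of the first few eigenvectors was found in [BW, BWZ]. Bao and Wang [BW] raise the question of how the bias towards a critical spike decays with the index.

For general $\Sigma$, Knowles and Yin [KY2] proved anisotropic local laws and delocalization when $M\asymp N$, $\|\Sigma\|\le C$ and $\varrho$ is regular. Finitely many spikes on a general background are treated in [DY], and in [Se] for $M\gg N$. Quadratic eigenvector overlaps are estimated in [LiP, ETH].

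The closest earlier result is that of Ding, Li and Yang [DLY]. For $M\asymp N$ and a bounded regular population with finitely many spikes, they prove that the projections of finitely many non-outlier eigenvectors onto one direction are jointly Gaussian. They use the eigenvector moment flow of Bourgade and Yau [BY]. See [Be, BL] for deformed and generalized Wigner matrices.

### 1.4. Overview of results

The main result is Theorem 2.5: the Gaussian law holds whenever $\Delta_a\le N^{-\tau}$. Its main features are the following.

1. There is no other assumption on $\Sigma$, on $\varrho$ or on $M/N$.
2. The law is joint in several directions and neighbouring indices, and the eigenvectors are asymptotically independent of their eigenvalues.
3. In the spiked model, (1.4) is replaced by $a+Kd_*^3\ge K^\tau$, for all $a\le(1-\tau)K$ (Corollary 2.6).
4. For bounded $\Sigma$, no regularity of $\varrho$ is needed (Corollary 2.7).

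We work with the matrix $H=E^{-1}\Sigma^{-1/2}(Q-E)\Sigma^{-1/2}$, in which the samples enter isotropically. If the last few samples are Gaussian, the law of $H$ is invariant under sign flips in the eigenbasis of the matrix formed from the other samples. An eigenvector component is then a Rademacher sum, and its variance is a quadratic form in the eigenvector. We compute that variance by a quantum unique ergodicity estimate and apply the central limit theorem. A Lindeberg comparison removes the Gaussian samples.

The resolvent estimates come from adding the samples one at a time while moving the spectral parameter. A martingale of this kind was used by Cheng and Montanari [CM] for ridge regression. It is a discrete form of the method of characteristics [HL, vSW], and related flows give local laws for dependent entries in [MM, QF]. Bounding overlaps by two-resolvent traces follows [CES, CEH]. The geometry in Section 3.2 is close to that of [Bi], and the comparison step follows [KY1, TV, LLM].

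### Conventions

Constants $c,C$ may depend on (1.1) and on parameters declared fixed, but never on $T$. We always take $N$ large. Test vectors are real. We write $A_{\mathbf w\mathbf w'}=\langle\mathbf w,A\mathbf w'\rangle$ and $\langle A\rangle=N^{-1}\operatorname{Tr}A$, and $\|A\|_2$ is the Hilbert–Schmidt norm.

## 2. Results

**Definition 2.1.** An event holds *with high probability* if, for every fixed $D$, its complement has probability at most $N^{-D}$ for large $N$. We write $A\prec B$, or $A=O_\prec(B)$, if for every fixed $\epsilon>0$ we have $|A|\le N^\epsilon B$ with high probability. Both notions are uniform in all parameters that are not fixed.

### 2.1. Eigenvalue locations

**Theorem 2.2.** Fix $\tau>0$. Let $1\le a\le K$, and let $z=\gamma_a+i\eta$ satisfy $\ell(z)\ge N^\tau$. Then $|\lambda_a-\gamma_a|\le\eta$ with high probability.

### 2.2. Outlier eigenvectors

The next result concerns an isolated group of eigenvalues, of any size.

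**Theorem 2.3.** Fix $\tau>0$. Let $z=E+i\kappa$ with $E\ge4\kappa$ and $\ell(z)\ge N^\tau$. Suppose that $\operatorname{supp}\varrho$ does not meet $\{x:\kappa\le|x-E|\le3\kappa\}$. Then, for deterministic $\mathbf w,\mathbf w'$,
$$
\sum_{a:\,|\gamma_a-E|<\kappa}\langle\mathbf w,\boldsymbol\xi_a\rangle\langle\boldsymbol\xi_a,\mathbf w'\rangle=\frac1{2\pi i}\oint_{|z'-E|=2\kappa}\big((1+m(z')\Sigma)^{-1}\big)_{\mathbf w\mathbf w'}\frac{dz'}{z'}+O_\prec\Big(\sqrt{\ell(z)V_{\mathbf w}(z)V_{\mathbf w'}(z)}\Big).
$$

This is the counterpart, for arbitrary $\Sigma$, of the cone concentration in [BKYY, Theorems 2.11 and 2.16].

### 2.3. Non-outlier eigenvectors

We begin with a bound that holds for every index, outliers included.

**Theorem 2.4.** Under the assumptions of Theorem 2.2, for deterministic $\mathbf w$ we have, with high probability,
$$\lambda_a\langle\mathbf w,\boldsymbol\xi_a\rangle^2\le4\,\ell(z)\,|z|\,V_{\mathbf w}(z).$$

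**Theorem 2.5 (Law of the eigenvectors).** Fix $\tau>0$ and $r\in\mathbb N$, and suppose that $\Delta_a\le N^{-\tau}$. Let $\mathcal A$ be a set of at most $r$ indices $\alpha$ with $|\gamma_\alpha-\gamma_a|\le r\eta_a$. Let $\mathbf w_1,\dots,\mathbf w_r$ be deterministic with $V_{\mathbf w_p}(z_a)\le1$. Let $(\mathbf g_\alpha)_{\alpha\in\mathcal A}$ be independent centred Gaussian vectors with covariance $V(z_a)$, independent of $X$. There is $c>0$ such that, for every fixed bounded Lipschitz function $F$,
$$
\begin{aligned}
&\mathbb E F\Big(\Big(\frac{\lambda_\alpha-\gamma_a}{\eta_a}\Big)_{\alpha},\big(\langle\mathbf w_p,\boldsymbol\xi_\alpha\rangle\langle\boldsymbol\xi_\alpha,\mathbf w_q\rangle\big)_{\alpha,p,q}\Big)\\
&\qquad=\mathbb E F\Big(\Big(\frac{\lambda_\alpha-\gamma_a}{\eta_a}\Big)_{\alpha},\big(\langle\mathbf w_p,\mathbf g_\alpha\rangle\langle\mathbf g_\alpha,\mathbf w_q\rangle\big)_{\alpha,p,q}\Big)+O(N^{-c}).
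\end{aligned}
$$
In particular, $\langle\mathbf w,\boldsymbol\xi_a\rangle^2/V_{\mathbf w}(z_a)\to\chi_1^2$ in distribution, uniformly in $T$, $a$ and $\mathbf w\ne0$.

When $\Delta_a\le N^{-\tau}$, Theorem 2.4 reads $\langle\mathbf w,\boldsymbol\xi_a\rangle^2\prec V_{\mathbf w}(z_a)$, so Theorem 2.5 shows that it is optimal.

**Corollary 2.6 (Spiked model).** Fix $\tau>0$. Let $M\ge N^{1/C}$, $\phi=M/N$ and $\sigma_i=1+\phi^{1/2}d_i$, with at most $C$ nonzero $d_i$. Write the $a$-th classical location for $\Sigma=I$ as $1+\phi+2\phi^{1/2}\cos\vartheta_a$, with $\vartheta_a\in(0,\pi)$. Suppose that
$$d_a<1+K^{-1/3},\qquad a\le(1-\tau)K,\qquad a+Kd_*^3\ge K^\tau.$$
Then Theorem 2.5 applies, and
$$
\langle\mathbf w,\boldsymbol\xi_a\rangle^2\Big/\sum_i\frac{\sigma_iw_i^2}{M\,|d_i-e^{i\vartheta_a}|^2}\longrightarrow\chi^2_1 .
$$

Here $\vartheta_a\asymp(a/K)^{1/3}$. Under (1.4) we have $\vartheta_a\ll d_*$, and we recover [BKYY, Theorem 2.20]. For a critical spike $d_i=1$ and $a\ge K^\tau$, the squared overlap with the spike has order $\sigma_iM^{-1}(K/a)^{2/3}$. This answers the covariance analogue of the question in [BW] in that range.

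**Corollary 2.7 (Bounded populations).** Fix $\tau\in(0,1/4)$. Let $\|\Sigma\|\le C$ and $M\le CN$. Theorem 2.5 applies to every $a$ with $\gamma_a\ge1/C$ and $\min_i|v(z_a)-\sigma_i|\ge N^{-1/4+\tau}$. In particular, it applies to all but $O(N^{3/4+\tau})$ of the indices with $\gamma_a\ge1/C$.

**Remark 2.8.** Some hypothesis on $\Delta_a$ is needed, since the overlap of a simple outlier with its spike concentrates around a positive constant. We do not prove that $\Delta_a\to0$ suffices. We also do not treat the last eigenvectors at a hard edge, the joint law of distant indices, or samples centred by their empirical mean.

## 3. Preliminaries

### 3.1. Herglotz functions

A Herglotz function is a holomorphic map $F:\mathbb C_+\to\mathbb C_+$. Let $D=D(\omega,\omega')$ be the exponential of the hyperbolic distance. Thus $D\asymp1+|\omega-\omega'|^2/(\operatorname{Im}\omega\operatorname{Im}\omega')$, and $D(x+iy,x+iy')=y'/y$ for $y'\ge y$. By the Schwarz–Pick lemma, $F$ does not increase $D$. In particular,
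$$
\operatorname{Im}F(\omega')\le D\operatorname{Im}F(\omega),\qquad |F(\omega')-F(\omega)|\le(D-1)\operatorname{Im}F(\omega). \tag{3.1}
$$
If $\operatorname{Re}F'>0$, then $\operatorname{Im}F$ increases along vertical lines, and (3.1) for $iF'$ gives
$$
|F'(\omega')|\le D|F'(\omega)|,\qquad |F(\omega')-F(\omega)|\le D^2\,|F'(\omega)|\operatorname{Im}\omega. \tag{3.2}
$$

**Lemma 3.1.** If $F$ is Herglotz and $\operatorname{Im}F(u)\le\operatorname{Im}u$, then $|F''(u)|\operatorname{Im}u\le3|1-F'(u)|$.

*Proof.* Let $\mu$ be the Nevanlinna measure of $F$. Put $dp=|x-u|^{-2}d\mu$ and $\zeta=(x-\bar u)/(x-u)$. Then
$$
1-F'(u)=1-\frac{\operatorname{Im}F(u)}{\operatorname{Im}u}+\int(1-\zeta)\,dp,\qquad iF''(u)\operatorname{Im}u=\int\big((\zeta-1)^2+(\zeta-1)\big)\,dp .
$$
Since $|\zeta-1|^2=2\operatorname{Re}(1-\zeta)$, the claim follows. ∎

### 3.2. The support of $\varrho$

Equation (1.2) reads $z=f(v)$, where $f(v)=v+N^{-1}\sum_i\sigma_iv/(v-\sigma_i)$. Put $h=\eta/\operatorname{Im}v$ and $B=f'(v)=1/v'$. Then
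$$
h=1-\frac1N\sum_i\frac{\sigma_i^2}{|v-\sigma_i|^2},\qquad \operatorname{Re}B=h+\frac{2(\operatorname{Im}v)^2}{N}\sum_i\frac{\sigma_i^2}{|v-\sigma_i|^4}. \tag{3.3}
$$
Hence $0<h\le1$ and $\operatorname{Re}v'>0$. We use the following criterion from [SC, Section 4]: if $x\in\mathbb R\setminus\mathcal P$ and $f'(x)>0$, then $f(x)\notin\operatorname{supp}\varrho$.

**Lemma 3.2.** There are universal $c_1,c_2>0$ such that the following holds for $z=E+i\eta$ with $0<E\in\operatorname{supp}\varrho$.

(a) Either $|B|\ge(1+c_1)h$, or $\operatorname{Im}v\ge c_1\operatorname{dist}(v,\mathcal P)$.

(b) If $\ell(z)=1$, then $N\int\eta^4|x-z|^{-4}\varrho(dx)\ge c_2$.

*Proof.* (a) Write $v=x+iy$, and suppose that both alternatives fail. Since $\operatorname{Re}B\ge h$, we have $|B-h|\le\epsilon h$ with $\epsilon=C\sqrt{c_1}$. On the disc of radius $2y$ about $x$, (3.3) gives $|f'''|\le C\epsilon h/y^2$. Since $f$ is real on the real axis, $\operatorname{Im}B=yf''(x)+O(\epsilon h)$. Therefore $f'=h(1+O(\epsilon))$ on the disc, and $f(x\pm y)=E\pm\eta+O(\epsilon\eta)$. For small $c_1$ we get $E=f(x')$ with $x'$ real and $f'(x')>0$, a contradiction.

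(b) Call the left side $\varkappa^2$, and suppose that it is small. We have $\operatorname{Re}m'=(1-2\varkappa^2)\operatorname{Im}m/\eta$ and $|m'|\le\operatorname{Im}m/\eta$. Thus
$$\frac Bh=\frac{m^2}{|m|^2}\,\frac{\operatorname{Im}m}{\eta m'}$$
has modulus at most $1+C\varkappa^2$ and real part at least $1$. It follows that $\operatorname{Im}v\le C\varkappa|v|$. By (a), some $\sigma_i$ lies within $\operatorname{Im}v/c_1$ of $v$. Its contribution to $\operatorname{Re}B-h$ is at least $c|v|^2/(N(\operatorname{Im}v)^2)=ch$. This contradicts the bound on $|B|/h$. ∎

### 3.3. Characteristics

Write $T=\Sigma^{1/2}O$ with $OO^*=I$, and let $\mathbf x_1,\dots,\mathbf x_N$ be the columns of $Y=OX$. Let $\mathcal F_k$ be generated by the first $k$ columns. For $z\in\mathbb C_+\cup(0,\infty)$ define
$$
H_k=H_k(z)=\frac1z\sum_{\mu\le k}\mathbf x_\mu\mathbf x_\mu^*-\Sigma^{-1},\qquad\text{so that}\qquad H_N=\frac1z\Sigma^{-1/2}(Q-z)\Sigma^{-1/2}. \tag{3.4}
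$$
For $u\in\mathbb C_+$ define
$$
\Pi=-(\Sigma^{-1}+u)^{-1},\qquad g=\langle\Pi\rangle,\qquad b=-\frac1{z+g},\qquad \omega_k=u-\frac kNb .
$$
We call $(\omega_k)$ the *characteristic* starting at $u$, and we write
$$\theta=\operatorname{Im}u,\qquad y_k=\operatorname{Im}\omega_k,\qquad \ell_k=N\theta y_k/|b|^2.$$
Both $g$ and $b$ are Herglotz functions of $u$, and
$$
\operatorname{Im}\Pi=\theta|\Pi|^2,\qquad \operatorname{Im}b=|b|^2\big(\operatorname{Im}z+\theta\langle|\Pi|^2\rangle\big),\qquad \partial_ub=b^2\langle\Pi^2\rangle. \tag{3.5}
$$
If $u=m(\hat z)$, then (1.2) gives
$$
b=\frac{u}{1+u(\hat z-z)},\qquad \omega_N=\frac{u^2(\hat z-z)}{1+u(\hat z-z)}. \tag{3.6}
$$
The scaling $(\Sigma,z,u)\mapsto(s\Sigma,sz,u/s)$ divides $H_k$, $\omega_k$, $b$ and $m$ by $s$. It leaves $\ell$, $\ell_k$, $V$ and $\Delta_a$ unchanged. We use it to normalize $|b|$ or $|m|$.

Now let $z=E>0$. By [SB, Theorem 1.1], for each $k$ and $\omega\in\mathbb C_+$ there is a unique $u=u_k(\omega)\in\mathbb C_+$ whose characteristic passes through $\omega$ at time $k$. Moreover, $Ng(u_N(\omega))$ is the Stieltjes transform of a compactly supported measure $\varrho_E$ of mass $M$. By (3.5), $\frac kN|\partial_ub|<1$ at $u_k(\omega)$. Hence $u_k$ is Herglotz with $\operatorname{Re}u_k'>0$.

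The measure $\varrho_E$ has no atom at $0$. Otherwise, as $\omega=iy\to0$, we would have $g\to\infty$ and hence $u\to0$, although $g$ is bounded near $u=0$. Finally,
$$
\varrho_E((0,\infty))=N\varrho((E,\infty)). \tag{3.7}
$$
To see this, replace $\Sigma$ by $\Sigma\otimes I_n$ and $N$ by $nN$, with Gaussian samples. By the same theorem, as $n\to\infty$ the counting measures of $H_N$ and of the nonzero eigenvalues of $Q$, divided by $n$, converge to $\varrho_E$ and $N\varrho|_{(0,\infty)}$. Now apply Sylvester's law of inertia to (3.4).

## 4. Local laws along characteristics

Fix $\tau>0$. Consider a characteristic with $|b|=1$, and a time $n\in[N/2,N]$ with $N^\tau\le\ell_n\le N/\tau$. For $k\le n$ put
$$G_k=(H_k-\omega_k)^{-1},\qquad \psi_k=\theta\ell_k^{-1/2},\qquad \hat\ell_k=\ell_k+N\theta\operatorname{Im}z.$$
Note that $G_0=\Pi$.

**Proposition 4.1.** The following hold uniformly in $0\le k_0\le k\le n$.

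(i) $|\langle G_k\rangle-g|\prec(Ny_k)^{-1}$.

(ii) For deterministic $\mathbf w$, we have $\|G_k\mathbf w\|^2\prec\operatorname{Im}(G_k)_{\mathbf w\mathbf w}/(y_k+\operatorname{Im}z)$.

(iii) For $\mathcal F_{k_0}$-measurable $\mathbf w,\mathbf w'$,
$$|(G_k-G_{k_0})_{\mathbf w\mathbf w'}|\prec\ell_k^{-1/2}\big(\operatorname{Im}(G_{k_0})_{\mathbf w\mathbf w}\operatorname{Im}(G_{k_0})_{\mathbf w'\mathbf w'}\big)^{1/2}.$$
If $k_0=0$, then $\ell_k$ may be replaced by $\hat\ell_k$.

If $z$ is real, we also have the following.

(iv) Let $A\ge0$ be real and $\mathcal F_{k_0}$-measurable, and put $\mathsf B_k=A^{1/2}(\operatorname{Im}G_k)A^{1/2}$. Then
$$|\operatorname{Tr}A(G_k-G_{k_0})|\prec\ell_k^{-1}\operatorname{Tr}\mathsf B_{k_0}+\ell_k^{-1/2}\|\mathsf B_{k_0}\|_2.$$

(v) With principal logarithms, put
$$L_k=\operatorname{Tr}\log(H_k-\omega_k)-\operatorname{Tr}\log(H_0-u)-k\big(\log(1+g/z)+bg\big).$$
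Then $|L_n|\prec1$. If $\|\operatorname{Im}G_k\|_2\prec\varkappa N\psi_k$ for all $k\le n$, with $\varkappa$ deterministic, then $|\operatorname{Im}L_n|\prec\varkappa+\theta+\ell_n^{-1/2}$.

(vi) Put $\mathbf c_\mu=\mathbf x_\mu/z$. For $\mu,\mu'\le k$ and deterministic $\mathbf w$,
$$(G_k)_{\mathbf c_\mu\mathbf c_{\mu'}}=\delta_{\mu\mu'}(b+1/z)+O_\prec(\psi_k),\qquad |(G_k)_{\mathbf w\mathbf c_\mu}|\prec\psi_k\|\Pi\mathbf w\|.$$

*Proof.* **Setup.** The assumptions give $\theta\le1+y_n\le C$ and $\operatorname{Im}z+\operatorname{Im}g=\operatorname{Im}b\le2\theta$. We shall use
$$(Ny_k)^{-1}=\theta/\ell_k,\qquad \psi_k^2=\theta/(Ny_k).$$
For $j<k$ we have $\ell_j\ge\max(\ell_k,(k-j)\theta^2)$. Therefore
$$
\sum_{j<k}\theta^2\ell_j^{-p}\le C_p\ell_k^{1-p}\quad(p>1),\qquad \sum_{j<k}\psi_j^2\le C\log N, \tag{4.1}
$$
and the first bound also holds for $\hat\ell$.

Put $q_k(A)=\mathbf x_{k+1}^*A\mathbf x_{k+1}-\langle A\rangle$. For $\mathcal F_k$-measurable $A$, the conditional $L^p$ norm of $q_k(A)$ is at most $C_p\|A\|_2/N$ [BS, Lemma B.26]. By truncation and Burkholder's inequality, if the $A_k$ are adapted and $\|A_k\|_2\prec a_k$ with $\mathcal F_{k_0}$-measurable $a_k$, then
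$$
\Big|\sum_{k\ge k_0}q_k(A_k)\Big|\prec\frac1N\Big(\sum_{k\ge k_0}a_k^2\Big)^{1/2}. \tag{4.2}
$$

At step $k$, abbreviate $\mathbf x=\mathbf x_{k+1}$ and $G=(H_k-\omega_{k+1})^{-1}=(1+bG_k/N)^{-1}G_k$. Here $\|G_k\|/N\le\theta/\ell_k=o(1)$. Define $r_k$ by $b+r_k=-1/(z+\mathbf x^*G\mathbf x)$. The Sherman–Morrison formula gives
$$
\begin{aligned}
G_{k+1}-G_k&=(b+r_k)G\mathbf x\mathbf x^*G-\frac bNG_kG\\
&=b\Big(G\mathbf x\mathbf x^*G-\frac{G^2}N\Big)+r_kG\mathbf x\mathbf x^*G-\frac{b^2}{N^2}G_kG^2 .
\end{aligned} \tag{4.3}
$$
The resolvents are complex symmetric and satisfy the Ward identity
$$
\operatorname{Im}(G_k)_{\mathbf w\mathbf w}=y_k\|G_k\mathbf w\|^2+\frac{\operatorname{Im}z}{|z|^2}\sum_{\mu\le k}|\mathbf x_\mu^*G_k\mathbf w|^2. \tag{4.4}
$$

**(i)** Let $\delta_k=\langle G_k\rangle-g$, and stop at the first $k$ with $|\delta_k|>\psi_k$. Before that time, (4.4) gives
$$\|G\|_2\le CN\psi_k,\qquad |\langle G^2\rangle|\le(\operatorname{Im}b+C\psi_k)/y_k.$$
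Consequently,
$$
r_k=b^2(\delta_k+q_k(G))+O_\prec(\psi_k^2)=O_\prec(\psi_k). \tag{4.5}
$$
Taking the trace in (4.3), we obtain
$$
\delta_{k+1}-\delta_k=\frac{b^2\langle G^2\rangle}N\delta_k+\frac1Nq_k\big(bG^2+b^2\langle G^2\rangle G\big)+O_\prec\Big(\frac{\psi_k^2}{Ny_k}\Big).
$$
The argument of $q_k$ has Hilbert–Schmidt norm at most $CN\psi_k/y_k$. Since $y_j-y_{j+1}=\operatorname{Im}b/N$, (4.1) and (4.2) show that with high probability, up to and including the stopping time,
$$
|\delta_k|\le S_k+\frac{N^\epsilon}{Ny_k},\qquad S_k=\sum_{j<k}\frac{y_j-y_{j+1}}{y_j}|\delta_j| .
$$
It follows that $y_{j+1}S_{j+1}\le y_jS_j+2N^{\epsilon-1}\psi_j^2$. Hence $|\delta_k|\le CN^\epsilon\log N/(Ny_k)$. This is smaller than $\psi_k$ for small $\epsilon$, so with high probability the process is never stopped.

**(ii)** For $k\le N/4$ we have $y_k\ge\theta/2\ge\operatorname{Im}z/4$, and (4.4) suffices. Otherwise let $\mathcal S\subset\{1,\dots,k\}$ have size $\lceil N^\epsilon\rceil$, and let $Y_{\mathcal S}$ consist of the corresponding columns. Let $\tilde G$ be $G_k$ with these columns removed, and put $\mathbf e=z^{-1}Y_{\mathcal S}^*G_k\mathbf w$. Then
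$$
G_k\mathbf w=\tilde G\mathbf w-\tilde GY_{\mathcal S}\mathbf e,\qquad Y_{\mathcal S}^*\tilde G\mathbf w=(z+Y_{\mathcal S}^*\tilde GY_{\mathcal S})\mathbf e .
$$
The matrix $\tilde G-G_k$ has rank at most $|\mathcal S|$ and norm at most $2/y_k$. For small $\epsilon$, (i) therefore gives $\|\tilde G\|_2\le CN\psi_k$ and $|z+\langle\tilde G\rangle|\le2$. Since $\tilde G$ is independent of $Y_{\mathcal S}$, with high probability
$$
\|z+Y_{\mathcal S}^*\tilde GY_{\mathcal S}\|\le3,\qquad \|\tilde GY_{\mathcal S}\|\le\sqrt N,\qquad \|Y_{\mathcal S}^*\tilde G\mathbf w\|^2\ge\frac{|\mathcal S|}{2N}\|\tilde G\mathbf w\|^2 .
$$
Thus $\|G_k\mathbf w\|^2\le CN\|\mathbf e\|^2$. Average this over $\lfloor k/|\mathcal S|\rfloor$ disjoint sets $\mathcal S$ and use (4.4).

**(iii)** By scaling and polarization, we may take $\mathbf w'=\mathbf w$ and $\operatorname{Im}(G_{k_0})_{\mathbf w\mathbf w}=1$. Stop when $\operatorname{Im}(G_k)_{\mathbf w\mathbf w}$ first exceeds $2$. Let $k_0=0$. Before the stopping time, (i), (ii) and (4.5) give
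$$N^{-1}\|G\mathbf w\|^2\prec\theta/\hat\ell_k,\qquad |r_k|\prec(Ny_k)^{-1}+\theta\hat\ell_k^{-1/2}.$$
By (4.3), the increment of $(G_k)_{\mathbf w\mathbf w}$ is
$$b\,q_k(G\mathbf w\mathbf w^*G)+O_\prec\big(\psi_k^2/\hat\ell_k+\theta^2\hat\ell_k^{-3/2}\big).$$
By (4.1) and (4.2), these increments sum to $O_\prec(\hat\ell_k^{-1/2})$, and the process is not stopped. For general $k_0$, use (4.4) in place of (ii), and $\ell$ in place of $\hat\ell$.

**(iv)** Put $\mathsf t=\operatorname{Tr}\mathsf B_{k_0}$ and $\mathsf s_k=\|\mathsf B_{k_0}\|_2+\ell_k^{-1/2}\mathsf t$. Applying (iii) to the columns of $A^{1/2}$ gives $\operatorname{Tr}\mathsf B_k\prec\mathsf t$ and $\|\mathsf B_k\|_2\prec\mathsf s_k$. Hence $GAG$ has trace norm $O_\prec(\mathsf t/y_k)$ and Hilbert–Schmidt norm $O_\prec(\mathsf s_k/y_k)$. By (i), (4.3) and (4.5), the increment of $\operatorname{Tr}AG_k$ is
$$
q_k\big(bGAG+b^2\langle GAG\rangle G\big)+O_\prec\big(\mathsf s_k\theta^2\ell_k^{-3/2}\big).
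$$
The argument of $q_k$ has Hilbert–Schmidt norm $O_\prec(\mathsf s_k/y_k)$. By (4.1) and (4.2), the sum is $O_\prec(\mathsf s_k\ell_k^{-1/2})$.

**(v)** The increment of $\operatorname{Tr}\log(H_k-\omega_k)$ is $-\operatorname{Tr}\log(1-bG/N)+\log(1+\mathbf x^*G\mathbf x/z)$. Expand both logarithms and use (i). The terms linear in $\langle G\rangle-g$ cancel, and
$$
L_{k+1}-L_k=-q_k(bG)-\frac12q_k(bG)^2+\frac{\operatorname{Tr}(bG)^2}{2N^2}+O_\prec(\psi_k^2\ell_k^{-1/2}).
$$
By (4.1) and (4.2), $|L_n|\prec1$. The imaginary part of each of the three explicit terms contains a factor $\operatorname{Im}(bG)$ in place of a factor $bG$. Under the additional hypothesis, $\|\operatorname{Im}(bG)\|_2\prec(\varkappa+\theta)N\psi_k$, which gives the second claim.

**(vi)** By relabelling, we may take $\mu'=k$. With $G$ taken at step $k-1$, we have
$$G_k\mathbf c_k=-(b+r_{k-1})G\mathbf x_k,\qquad (G_k)_{\mathbf c_k\mathbf c_k}=1/z+b+r_{k-1}.$$
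The second identity gives the diagonal estimate. The first gives $|(G_k)_{\mathbf w\mathbf c_k}|^2\prec\operatorname{Im}(G_{k-1})_{\mathbf w\mathbf w}/(Ny_k)$ for $\mathcal F_{k-1}$-measurable $\mathbf w$. For deterministic $\mathbf w$, apply (iii). For $\mathbf w=\mathbf c_\mu$, apply the diagonal estimate at time $k-1$. ∎

By (3.1) and a union bound over a net, these estimates hold simultaneously on hyperbolic discs of bounded radius.

## 5. Eigenvalue locations and large deviation bounds

### 5.1. Counting eigenvalues

Fix $z=E>0$, and let $\nu_1\ge\nu_2\ge\cdots$ be the eigenvalues of $H_N$. By (3.4),
$$\mathcal N(E):=\#\{a:\lambda_a>E\}=\#\{j:\nu_j>0\}.$$
The function
$$\Theta(s)=\frac12+\frac1\pi\Big(2\arctan s-\arctan\frac s2\Big)$$
is increasing and satisfies $|\Theta(s)-\mathbf 1(s>0)|\le C(1+|s|)^{-3}$. We have
$$
\mathcal N_y(x):=\sum_j\Theta\Big(\frac{\nu_j-x}y\Big)=M+\frac1\pi\operatorname{Im}\operatorname{Tr}\big(2\log(H_N-x-iy)-\log(H_N-x-2iy)\big). \tag{5.1}
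$$
Write $L(\omega)$ for $L_N$ along the characteristic ending at $\omega$. The deterministic quantity subtracted in its definition equals $\int\log(s-\omega)\varrho_E(ds)$. Indeed, both have derivative $-Ng$, and both equal $M\log(-\omega)+o(1)$ at $i\infty$. Hence
$$
\mathcal N_y(x)-\int\Theta\Big(\frac{s-x}y\Big)\varrho_E(ds)=\frac1\pi\operatorname{Im}\big(2L(x+iy)-L(x+2iy)\big). \tag{5.2}
$$

**Lemma 5.1.** (a) For every $E>0$, we have $|\mathcal N(E)-N\varrho((E,\infty))|\prec1$.

(b) Suppose that $0<\kappa<E$, that $[E-\kappa,E+\kappa]$ does not meet $\operatorname{supp}\varrho$, and that $\bar\ell:=\ell(E+i\kappa)\ge N^\tau$. Then $\mathcal N(E)=N\varrho((E,\infty))$ with high probability.

*Proof.* (a) For the characteristic ending at $iy$, we have $\ell_N=Ny\operatorname{Im}g+Ny^2|E+g|^2$. This tends to $0$ as $y\to0$ and to $\infty$ as $y\to\infty$. Choose $y$ with $\ell_N=N^\epsilon$. Both $\sum_jy^2/(\nu_j^2+y^2)$ and its analogue for $\varrho_E$ are $O(N^\epsilon)$, by Proposition 4.1(i). Thus replacing $\Theta$ by a step function in (5.2) at $x=0$ costs $O(N^\epsilon)$. Now use Proposition 4.1(v) and (3.7).

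(b) On the disc $|\hat z-E|<\kappa$, the function $m$ is analytic and real on the real axis. It has no zero there, by (1.2). Normalize $|m(E)|=1$, which forces $\kappa\le1$. Since $m/m(E)$ omits $(-\infty,0]$, the Schwarz lemma gives $m(\hat z)=m(E)+O(|\hat z-E|/\kappa)$ for $|\hat z-E|\le\kappa/2$. By (3.6),
$$\omega_N=(\hat z-E)\big(1+O(|\hat z-E|/\kappa)\big).$$
We may therefore invert this map on a disc $|\omega|<2c\kappa$. As functions of the endpoint $\omega$, the Herglotz functions $u$, $b$, $g$ and $\omega_k$ extend analytically to this disc and are real on the real axis. In particular, $\varrho_E$ has no mass in $(-2c\kappa,2c\kappa)$. Each of these functions $F$ satisfies
$$
F(x+iy)=F(x)+iyF'(x)\big(1+O(y/\kappa)\big)\qquad(|x|\le c\kappa). \tag{5.3}
$$
Moreover $|u|\asymp|b|\asymp1$ and $u'(x)\asymp m'(E)\asymp\bar\ell/(N\kappa^2)$.

Take $y=\kappa\bar\ell^{-2/5}$. The characteristic ending at $x+iy$ then has $\ell_N\asymp\bar\ell^{1/5}$ and $\theta\le Cy/\kappa$. Compare it with the one ending at $x+2iy$. By (5.3), the latter passes through $\omega_k+iy_k(1+O(y/\kappa))$ at time $k$, and its value of $\operatorname{Im}g$ is larger by a factor $2+O(y/\kappa)$. Proposition 4.1(i) and (4.4), applied to both, give
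$$
\frac34\|\operatorname{Im}G_k\|_2^2\le\operatorname{Tr}\big(|H_k-\omega_k|^{-2}-|H_k-\omega_k-iy_k|^{-2}\big)\prec\Big(\frac y\kappa+\frac1{\ell_N}\Big)N^2\psi_k^2 .
$$
By Proposition 4.1(v), $\operatorname{Im}L(x+iy)=o(1)$ with high probability. The same holds at $x+2iy$.

Since $\ell_Ny/\kappa=o(1)$, (5.2) gives $\mathcal N_y(x)=\varrho_E((0,\infty))+o(1)$ for $x=0,\pm c\kappa$. Comparing $x=-c\kappa$ with $x=c\kappa$ shows that no $\nu_j$ lies between them. Hence $\mathcal N(E)=\mathcal N_y(0)+O(\ell_Ny/\kappa)=N\varrho((E,\infty))+o(1)$.

Finally, $N\varrho((E,\infty))$ is an integer. Indeed, $u$, $b$ and $g$ are real at $\omega=0$, so the imaginary part of the deterministic quantity in $L_N$ tends to an integer multiple of $\pi$ as $\omega\to0$. ∎

*Proof of Theorem 2.2.* Put $\epsilon=\tau/10$ and $I=(\gamma_a,\gamma_a+\eta)$. If $N\varrho(I)\ge N^\epsilon$, Lemma 5.1(a) gives $\lambda_a\le\gamma_a+\eta$.

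Otherwise $I$ contains an interval $I'$ of length $6\kappa\asymp N^{-2\epsilon}\eta$ with $N\varrho(I')\le N^{-\epsilon}$. For $E\in I$ and $\eta'\le\eta$, we have $\ell(E+i\eta')\ge c(\eta'/\eta)^2N^\tau$. So the solution of $\ell(E+i\eta')=1$ satisfies $\eta'=o(\kappa)$. For $E$ in the middle third of $I'$, the left side in Lemma 3.2(b) is then at most $N^{-\epsilon}+(\eta'/\kappa)^2=o(1)$. Hence the middle third does not meet $\operatorname{supp}\varrho$.

At its centre $E$ we have $\ell(E+i\kappa)\ge N^{\tau/2}$. Lemma 5.1(b) gives $\mathcal N(E)\le a-\frac12$, so that $\lambda_a\le E$.

The lower bound is trivial if $\gamma_a\le\eta$. Otherwise repeat the argument with $I=(\gamma_a-\eta,\gamma_a)$. ∎

### 5.2. Eigenvector bounds

**Proposition 5.2.** Fix $\tau>0$. If $\ell(z)\ge N^\tau$, then for deterministic $\mathbf w,\mathbf w'$,
$$
\Big|\big((Q-z)^{-1}+z^{-1}(1+m(z)\Sigma)^{-1}\big)_{\mathbf w\mathbf w'}\Big|\prec\eta^{-1}\sqrt{\ell(z)V_{\mathbf w}(z)V_{\mathbf w'}(z)} .
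$$

*Proof.* Normalize $|m(z)|=1$, so that $\eta\le1$. Put $y=N^\epsilon\eta/\ell(z)$ with $\epsilon<\tau/4$. By (3.1), (3.6) and Rouché's theorem, there is $\hat z=z+O(y)$ such that the characteristic starting at $u=m(\hat z)$ ends at $iy$. It has $|b|\asymp1$, $\ell_N\asymp N^\epsilon$ and $\hat\ell_N\asymp\ell(z)$.

Measure $(\mathbf w,\mathbf w')$ entries in units of $(\operatorname{Im}\Pi_{\mathbf w\mathbf w}\operatorname{Im}\Pi_{\mathbf w'\mathbf w'})^{1/2}$. Then $G_N-\Pi=O_\prec(\ell(z)^{-1/2})$ by Proposition 4.1(iii). Replacing $u$ by $m(z)$ in $\Pi$ costs $O(y/\eta)$, by (3.1). By Proposition 4.1(ii), $y\|G_N\|_2\prec N^\epsilon\ell(z)^{-1/2}$, and therefore
$$H_N^{-1}-G_N=-iyG_N(1+iyG_N)^{-1}G_N=O_\prec(y/\eta).$$
Now apply these bounds to $\Sigma^{-1/2}\mathbf w$ and $\Sigma^{-1/2}\mathbf w'$, and use (3.4). ∎

Note that the Herglotz function $-((1+m\Sigma)^{-1})_{\mathbf w\mathbf w}$ has imaginary part $\ell(z)|z|V_{\mathbf w}(z)/\eta$.

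*Proof of Theorem 2.4.* By Theorem 2.2 and Proposition 5.2, with high probability
$$
\frac{\lambda_a\langle\mathbf w,\boldsymbol\xi_a\rangle^2}{2\eta}\le\sum_j\frac{\eta\lambda_j\langle\mathbf w,\boldsymbol\xi_j\rangle^2}{|\lambda_j-z|^2}=\operatorname{Im}\big(z(Q-z)^{-1}\big)_{\mathbf w\mathbf w}\le\frac{2\ell(z)|z|V_{\mathbf w}(z)}\eta .\qquad∎
$$

*Proof of Theorem 2.3.* Apply Lemma 5.1(b) at $E\pm\frac32\kappa$ and $E\pm\frac52\kappa$. With high probability the contour encloses exactly the required eigenvalues and stays at distance $\kappa/2$ from the spectrum.

Let $z'=E'+i\eta'$ lie on the upper half of the contour. Then $|x-z'|\asymp|x-z|$ for every $x$ in the spectrum or in $\operatorname{supp}\varrho\cup\{0\}$. The spectral representations of $m$ and $-(1+m\Sigma)^{-1}$ thus give $\ell(z')\asymp\ell(z)(\eta'/\kappa)^2$ and $V_{\mathbf w}(z')\asymp V_{\mathbf w}(z)$.

Let $\mathcal E$ be the claimed error, and put $\eta_0=N^\epsilon\kappa\ell(z)^{-1/2}$. For $\eta'\ge\eta_0$, the error in Proposition 5.2 at $z'$ is $O_\prec(\mathcal E/\kappa)$. On the whole contour, the $(\mathbf w,\mathbf w')$ entries of $z'(Q-z')^{-1}$ and $(1+m(z')\Sigma)^{-1}$ have derivatives $O(E\sqrt{\ell(z)}\,\mathcal E/\kappa^2)$. This follows from their spectral representations and the bounds on their imaginary parts at $z$. So the error for $\eta'\le\eta_0$ is $O_\prec(N^\epsilon\mathcal E/\kappa)$. Integrate over the contour. ∎

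## 6. Quantum unique ergodicity

In Sections 6 and 7 we assume $\Delta_a\le N^{-\tau}$ and normalize $|m(z_a)|=1$. We write
$$
\gamma=\gamma_a,\quad \eta_*=\eta_a,\quad \theta_*=\operatorname{Im}m(z_a)=\frac1{N\eta_*},\quad h_*=\frac1{N\theta_*^2},\quad \Pi_*=-(\Sigma^{-1}+m(z_a))^{-1}.
$$
By (3.3), $h_*=h(z_a)=1-\langle|\Pi_*|^2\rangle$. From now on, all characteristics are taken at a real energy $z=E$.

### 6.1. The characteristics near $\gamma$

**Lemma 6.1.** There are a universal $c_0\in(0,1)$ and $\tau'=\tau'(\tau)>0$ such that $h_*\le N^{-10\tau'}$ and the following holds. Let $\eta_*\le y\le N^{\tau'}\eta_*$ and $|E-\gamma|\le y$, and consider the characteristic ending at $\omega_N=iy$.

(a) We have $c\theta_*\le\theta\le C\theta_*(y/\eta_*)^{1-c_0}$.

(b) Let $N-k\le N^{\tau'}\theta_*^{-2}$ and $D(\omega',\omega_k)\le N^{\tau'}$. The characteristic through $\omega'$ at time $k$, whose data we mark with primes, satisfies
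$$
\|\Pi'\Pi_*^{-1}-1\|+\big|\langle|\Pi'|^2\rangle-1\big|+\big||b'|-1\big|+|\operatorname{Im}b'/\theta'-1|\le N^{-\tau'} .
$$

*Proof.* Put $R=\operatorname{dist}(v(z_a),\mathcal P)\le1$, so that $\|\Pi_*\|\le2/R$. By (3.2), for $D(z,z_a)\le N^{\tau/8}$,
$$
|v(z)-v(z_a)|+|m(z)-m(z_a)|+\eta/|B(z)|\le CN^{-3\tau/4}R. \tag{6.1}
$$
Take $z=\gamma+i\eta$ in this range. In the second alternative of Lemma 3.2(a), (6.1) gives $h/|B|=o(1)$. So in both alternatives $h/|B|\le1-c_0$, and
$$\frac{d\log h}{d\log\eta}=1-h\operatorname{Re}\frac1B\ge c_0.$$
Since $h\le1$, we get $h_*\le N^{-c_0\tau/8}$, and we set $\tau'=c_0\tau/80$. Since $\operatorname{Im}v$ increases with $\eta$, we also get the bounds in (a) with $\operatorname{Im}m(E+iy)$ in place of $\theta$.

We now pass to the real energy. For $s\in[0,1]$, solve $u-b=isy$ at $z=E+i(1-s)y$, starting from $u=b=m(E+iy)$. Put $\mathcal B=1-\partial_ub$, which starts at $B(E+iy)$. By (3.5),
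$$
\mathcal B\dot u=iy(1-b^2),\qquad |\mathcal B|\ge1-|b|^2\langle|\Pi|^2\rangle=\frac{sy+|b|^2(1-s)y}{\theta}. \tag{6.2}
$$
As long as $\frac12\le|b|\le2$, this gives $|\dot u|\le20\theta$. Lemma 3.1 then gives
$$|\dot{\mathcal B}|\le|\partial_u^2b||\dot u|+2|b\,\partial_ub|\,y\le C|\mathcal B|.$$
Thus $\theta$ and $|\mathcal B|$ stay comparable to their initial values, and $|u-m(z_a)|\le CN^{-3\tau/4}R$ by (6.1). It follows that $\langle|\Pi|^2\rangle=1+o(1)$. Since $y/\theta=o(1)$, (6.2) gives $|b|=1+o(1)$. The solution therefore continues to $s=1$, which proves (a).

For (b), note that $|u_k'(\omega_k)|=|1-\frac kN+\frac kN\mathcal B|^{-1}\le2/|\mathcal B|$ and $y_k\le CN^{\tau'}y$. By (3.2), $|u'-m(z_a)|\le CN^{3\tau'-3\tau/4}R$, which bounds the first two terms. By (3.1), $\operatorname{Im}\omega'/\theta'\le CN^{4\tau'}h_*$. The last two bounds follow from $\frac kN\operatorname{Im}b'=\theta'-\operatorname{Im}\omega'$ and (3.5). ∎

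### 6.2. The main estimate

Fix $0<\beta\le\beta_0$, where $\beta_0$ is a sufficiently small multiple of $\tau'$. Put
$$y=N^\beta\eta_*,\qquad k_0=N-\lceil N^{10\beta}\theta_*^{-2}\rceil .$$
For $|E-\gamma|\le y$, let $(\nu_j,\boldsymbol\varphi_j)$ and $(\nu_j^0,\boldsymbol\varphi_j^0)$ be the eigenpairs of $H_N(E)$ and $H_{k_0}(E)$. Put $P_j=y^2/(\nu_j^2+y^2)$. We consider two kinds of observables,
$$
A_{\mathcal S}=\frac N{|\mathcal S|}\sum_{\mu\in\mathcal S}\mathbf c_\mu\mathbf c_\mu^*,\qquad A_{\mathbf w}=\sum_j\langle\mathbf w,\boldsymbol\varphi_j^0\rangle^2\,\boldsymbol\varphi_j^0(\boldsymbol\varphi_j^{0})^* ,
$$
where $\mathcal S$ and $\mathbf w$ are deterministic, with $|\mathcal S|\ge N^{10\beta}$ and $\|\Pi_*\mathbf w\|^2=N$.

**Proposition 6.2.** For $A=A_{\mathcal S}$ and for $A=A_{\mathbf w}$,
$$
\sum_{j,l}P_jP_l\big(\langle\boldsymbol\varphi_j,A\boldsymbol\varphi_l\rangle-\delta_{jl}\big)^2\prec N^{-\beta}. \tag{6.3}
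$$
Moreover,
$$
\max_{j,l}\,P_l\,\langle\mathbf w,\boldsymbol\varphi_j^0\rangle^2\langle\boldsymbol\varphi_j^0,\boldsymbol\varphi_l\rangle^2\prec N^{-8\beta}. \tag{6.4}
$$

*Proof.* We use the characteristic ending at $iy$. By Lemma 6.1,
$$cN^\beta\le\ell_N\le CN^{2\beta},\qquad \ell_{k_0}\ge cN^{10\beta},\qquad y_{k_0}\le CN^{11\beta}\eta_*.$$
Put $\varsigma=N^{-5\beta}$ and $G_k(\omega)=(H_k-\omega)^{-1}$. After relabelling the columns, and splitting $\mathcal S$ into two halves if necessary, we may assume that $A$ is $\mathcal F_{k_0}$-measurable.

**Step 1: no single eigenvector of $H_{k_0}$ dominates.** We claim that
$$
\max_j\ \langle\mathbf w,\boldsymbol\varphi_j^0\rangle^2\operatorname{Im}\frac1{\nu_j^0-\omega_{k_0}}\prec\varsigma^2N\theta. \tag{6.5}
$$
Let $\hat y=N^{21\beta/c_0}\eta_*$. Let $\hat\omega$ be the position at time $k_0$ of the characteristic ending at $i\hat y$. By (3.1), $|\hat\omega-\omega_{k_0}|\le\rho:=y_{k_0}\hat y/y$. By Proposition 4.1(iii) and Lemma 6.1, the terms with $|\nu_j^0-\omega_{k_0}|\ge\rho$ are at most
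$$
\frac{4y_{k_0}}{\hat y}\operatorname{Im}G_{k_0}(\hat\omega)_{\mathbf w\mathbf w}\le C\frac{y_{k_0}}{\eta_*}\Big(\frac{\eta_*}{\hat y}\Big)^{c_0}N\theta_*\le C\varsigma^2N\theta .
$$

For the other terms, let $|x-\operatorname{Re}\omega_{k_0}|\le\rho$ and $y_{k_0}/(N\theta\rho)\le y'\le\rho$. Then $D(x+iy',\omega_{k_0})\le N^{C\beta}$, so Lemma 6.1(b) applies. The function $\operatorname{Im}u_{k_0}(x+iy')$ increases in $y'$, and at $y'=\rho$ it lies between $c\theta$ and $C\theta\rho/y_{k_0}$. Hence $Ny'\operatorname{Im}u_{k_0}(x+iy')$ is $O(1)$ at the lower end of the range and at least $cN^{10\beta}$ at the upper end.

Choose $y'$ where it equals $N^\epsilon$. For $|\nu_j^0-x|\le y'$, Proposition 4.1(iii) gives
$$\langle\mathbf w,\boldsymbol\varphi_j^0\rangle^2\le2y'\operatorname{Im}G_{k_0}(x+iy')_{\mathbf w\mathbf w}\le CN^\epsilon.$$
Take a union bound over a net of points $x$. The remaining terms in (6.5) are then $O_\prec(1/y_{k_0})=O_\prec(N\theta/\ell_{k_0})$, which proves (6.5).

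Proposition 4.1(iii) for the vector $\boldsymbol\varphi_j^0$ gives $P_l\langle\boldsymbol\varphi_j^0,\boldsymbol\varphi_l\rangle^2\le2y\operatorname{Im}(\nu_j^0-\omega_{k_0})^{-1}$. Together with (6.5), this proves (6.4).

**Step 2: initial data.** For $D(\omega',\omega_{k_0})\le2$ we have
$$
\operatorname{Tr}A\operatorname{Im}G_{k_0}(\omega')=N\theta'(1+O_\prec(\varsigma)),\qquad \|A^{1/2}\operatorname{Im}G_{k_0}(\omega')A^{1/2}\|_2\prec\varsigma N\theta, \tag{6.6}
$$
and the same holds with $I$ in place of $A$. In each case we use Lemma 6.1(b) and one further input.

- For $I$, use Proposition 4.1(i) and $\|\operatorname{Im}G_{k_0}(\omega')\|\le2/y_{k_0}$.
- For $A_{\mathcal S}$, use Proposition 4.1(vi).
- For $A_{\mathbf w}$, the trace equals $\operatorname{Im}G_{k_0}(\omega')_{\mathbf w\mathbf w}$. Use Proposition 4.1(iii) for the trace and (6.5) for the norm.

**Step 3: one resolvent.** Put $\mathring A=A-I$. Let $k\ge k_0$ and $D(\omega',\omega_k)\le2$. The characteristic through $\omega'$ at time $k$ lies in the disc of Step 2 at time $k_0$, because its earlier position is a Herglotz function of $\omega'$. By Proposition 4.1(iv) and (6.6),
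$$|\operatorname{Im}\langle\mathring AG_k(\omega')\rangle|\prec\theta(\varsigma+\ell_N^{-1}).$$
The left side is the modulus of a harmonic function of $\omega'$. The gradient estimate for harmonic functions gives, with $G=G_k(\omega_{k+1})$,
$$
|\langle\mathring AG^2\rangle|+|\langle\mathring AGG^*\rangle|\prec\frac\theta{y_k}(\varsigma+\ell_N^{-1}). \tag{6.7}
$$

**Step 4: two resolvents.** Let $\Phi_k=\operatorname{Tr}(\mathring A\operatorname{Im}G_k)^2\ge0$. The left side of (6.3) is $y^2\Phi_N$, and $\Phi_{k_0}\prec(\varsigma N\theta)^2$ by (6.6). Put $\mathsf M=\mathring A(\operatorname{Im}G_k)\mathring A$. Then
$$
\Phi_{k+1}-\Phi_k=2\operatorname{Im}\operatorname{Tr}\mathsf M(G_{k+1}-G_k)+\operatorname{Tr}\big(\mathring A\operatorname{Im}(G_{k+1}-G_k)\big)^2 .
$$
Since $|G|^2\le2\operatorname{Im}G_k/y_k$, the matrix $G\mathsf MG$ has trace norm at most $C\Phi_k/y_k$. Likewise, $G\mathring AG$ and $G^*\mathring AG$ have Hilbert–Schmidt norm at most $C\sqrt{\Phi_k}/y_k$.

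Insert the second form of (4.3) in the first term, and the first form in the second term. The second term is then at most
$$C|\mathbf x^*G\mathring AG\mathbf x|^2+C|\mathbf x^*G^*\mathring AG\mathbf x|^2+O_\prec\big(\Phi_k(Ny_k)^{-2}\big).$$
By (4.5) and (6.7), we obtain
$$
\Phi_{k+1}-\Phi_k=2\operatorname{Im}q_k(bG\mathsf MG)+O_\prec\Big(\Phi_k\theta^2\ell_k^{-3/2}+\frac{\theta^2}{y_k^2}(\varsigma+\ell_N^{-1})^2\Big).
$$
Stop when $\Phi_k$ first exceeds $\bar\Phi=N^\epsilon(N\theta)^2(\varsigma^2+\ell_N^{-3})$. By (4.1) and (4.2), up to and including that time $\Phi_k\prec(\ell_N^{-1/2}+N^{-\epsilon})\bar\Phi$. So with high probability the process is not stopped, and
$$y^2\Phi_N\prec\ell_N^2\varsigma^2+\ell_N^{-1}\le CN^{-\beta}.\qquad∎$$

Since $\gamma\ge N^\tau\eta_*\ge N^{\tau-1}$, we have $\|\partial_EH_N\|\le N^C$ with high probability. By a net argument, (6.3) for $A_{\mathcal S}$ and the resolvent bounds used below hold simultaneously in $E$.

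## 7. The law of the eigenvectors

Keep $\beta$ and $k_0$ as above, and put $\delta=\beta/10$. In this section we write $\mathbf w_p$ for $(\gamma\Sigma)^{-1/2}$ times the test vector of Theorem 2.5. Then $\|\Pi_*\mathbf w_p\|^2\le2N$, and the covariance in that theorem becomes
$$N^{-1}\langle\mathbf w_p,|\Pi_*|^2\mathbf w_q\rangle+O(N^{-\tau}).$$

Unless an energy is indicated, $(\nu_j,\boldsymbol\varphi_j)$ refers to $E=\gamma$. Define
$$
\mathbf Z=\Big((\nu_\alpha/\eta_*)_\alpha,\ \big(\langle\mathbf w_p,\boldsymbol\varphi_\alpha\rangle\langle\boldsymbol\varphi_\alpha,\mathbf w_q\rangle\big)_{\alpha,p,q}\Big),\qquad \Omega=\bigcap_{\alpha\in\mathcal A}\Big\{\min_{j\ne\alpha}|\nu_j-\nu_\alpha|\ge N^{-\delta}\eta_*\Big\}.
$$
Let $\mathbf Z^{\rm G}$ be $\mathbf Z$ with the second group of variables replaced by the Gaussian products in Theorem 2.5.

### 7.1. Reduction to a fixed energy

**Lemma 7.1.** For $\alpha\in\mathcal A$, we have $|\nu_\alpha|\prec\eta_*$ and $|\lambda_\alpha-\gamma-\nu_\alpha|\prec N^{-\beta/2}\eta_*$. On $\Omega$, the argument of $F$ on the left side of Theorem 2.5 equals $\mathbf Z+O_\prec(N^{-c})$.

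*Proof.* By Theorem 2.2 and (6.1), $|\lambda_\alpha-\gamma|\prec\eta_*$. By inertia, $\nu_\alpha(\lambda_\alpha)=0$. Moreover $\partial_EH_N=-A$, where $A=A_{\{1,\dots,N\}}$. By (6.3), every eigenvalue with $|\nu_j(E)|\le y$ has one-sided derivatives $-1+O_\prec(N^{-\beta/2})$. This proves the first two claims. It also shows that, on $\Omega$, the gap around $\nu_\alpha(E)$ stays above $\frac12N^{-\delta}\eta_*$ for $E$ between $\gamma$ and $\lambda_\alpha$.

For such $E$, and $\mathbf w=\mathbf w_p$,
$$
\partial_E\langle\mathbf w,\boldsymbol\varphi_\alpha\rangle=\sum_{j\ne\alpha}\frac{\langle\mathbf w,\boldsymbol\varphi_j\rangle\langle\boldsymbol\varphi_j,A\boldsymbol\varphi_\alpha\rangle}{\nu_j-\nu_\alpha}.
$$
Put $y_1=N^\delta\eta_*$ and $G=(H_N(E)-iy_1)^{-1}$, and write
$$
\frac1{\nu_j-\nu_\alpha}=\frac1{\nu_j-iy_1}+O\Big(N^{2\delta}\operatorname{Im}\frac1{\nu_j-iy_1}\Big).
$$
By Cauchy–Schwarz, Proposition 4.1(iii), (vi) and Lemma 6.1, the first term contributes at most
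$$
C\|A^{1/2}G\mathbf w\|+C\|G\mathbf w\|\prec N^{-c_0\delta/2}/\eta_* .
$$
By (6.3), the second term contributes
$$
O_\prec\Big(N^{2\delta}\big(\operatorname{Im}G_{\mathbf w\mathbf w}\big)^{1/2}(N^{-\beta}/y_1)^{1/2}\Big)=O_\prec(N^{2\delta-\beta/2}/\eta_*).
$$
Integrating in $E$ shows that $\langle\mathbf w,\boldsymbol\varphi_\alpha\rangle$, which is $O_\prec(1)$, changes by $O_\prec(N^{-c})$.

At $E=\lambda_\alpha$, (3.4) shows that $\boldsymbol\xi_\alpha$ is proportional to $\Sigma^{-1/2}\boldsymbol\varphi_\alpha$. The squared norm of this vector is
$$\langle\boldsymbol\varphi_\alpha,\Sigma^{-1}\boldsymbol\varphi_\alpha\rangle=\lambda_\alpha\langle\boldsymbol\varphi_\alpha,A\boldsymbol\varphi_\alpha\rangle=\gamma\big(1+O_\prec(N^{-\beta/2})\big).\qquad∎$$

It therefore suffices to prove
$$
\mathbb P(\Omega^c)=O(N^{-c}),\qquad \mathbb EF(\mathbf Z)=\mathbb EF(\mathbf Z^{\rm G})+O(N^{-c}). \tag{7.1}
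$$
We use the linearized resolvent
$$
\mathcal G(\omega)=\begin{pmatrix}-\Sigma^{-1}-\omega&Y\\Y^*&-\gamma\end{pmatrix}^{-1}=\sum_j\frac{\mathbf u_j\mathbf u_j^*}{\nu_j-\omega}-\begin{pmatrix}0&0\\0&1/\gamma\end{pmatrix},\qquad \mathbf u_j=\begin{pmatrix}\boldsymbol\varphi_j\\Y^*\boldsymbol\varphi_j/\gamma\end{pmatrix}. \tag{7.2}
$$
Its upper left block is $(H_N-\omega)^{-1}$, and the indices $\mu,\mu'$ refer to the second block.

Let $0<\epsilon\le\beta$ and $y_+=N^\epsilon\eta_*$. We write $\Lambda$ for a factor $N^{C\epsilon}$ which may change from line to line. Let $\Pi$ and $b$ belong to the characteristic ending at $iy_+$. By Proposition 4.1 and Lemma 6.1, at $\omega=iy_+$ we have with high probability
$$
\begin{gathered}
\mathcal G_{\mathbf w\mathbf w'}=\operatorname{Re}\Pi_{\mathbf w\mathbf w'}+O(\Lambda\theta_*\|\Pi_*\mathbf w\|\|\Pi_*\mathbf w'\|),\\
\mathcal G_{\mathbf w\mu}=O(\Lambda\theta_*\|\Pi_*\mathbf w\|),\qquad \mathcal G_{\mu\mu'}=\delta_{\mu\mu'}\operatorname{Re}b+O(\Lambda\theta_*).
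\end{gathered} \tag{7.3}
$$
For $N^{-C}\le\operatorname{Im}\omega\le|\omega|\le1$, we also have the deterministic bound $N^C(1+\|Y\|)^C$ for $\|\mathcal G\|$ and for $\|\mathcal G\mathbf w\|/\|\Pi_*\mathbf w\|$. This follows from (7.2) and the resolvent identity. Hence exceptional events contribute negligibly to the expectations below.

### 7.2. Matrices with Gaussian last columns

In this subsection, the columns of $X$ with index $\mu>k_0$ are Gaussian.

**Lemma 7.2 (Small gaps).** For $\alpha\in\mathcal A$ and $N^{-1}\le s\le1$,
$$\mathbb P\Big(\min_{j\ne\alpha}|\nu_j-\nu_\alpha|\le s\eta_*\Big)\le\Lambda s.$$

*Proof.* Since $|\nu_\alpha|\prec\eta_*$, it suffices to bound the gap $\nu_n-\nu_{n+1}$, for a deterministic $n$, on the event that both eigenvalues lie in $[-y_+/2,y_+/2]$. We do this by Gaussian integration by parts.

First add to $-\Sigma^{-1}$ an independent GOE matrix multiplied by $e^{-N}$. This affects neither the claim nor the resolvent estimates. Since symmetric matrices with a multiple eigenvalue have codimension two, the spectrum is now simple along almost every line in the variables $Y$, and the inverse gaps are integrable. This justifies the integration by parts.

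Let $\mathcal S$ be the set of the last $\lceil N^{10\epsilon}\theta_*^{-2}\rceil$ columns, and put $t=|\mathcal S|/N$. Then $N\le t/y_+^2$. Denote blocks of $\mathcal G=\mathcal G(iy_+)$ by the subscripts $1$ and $\mathcal S$. By (7.2) and (7.3),
$$
\|\mathcal G_{11}\|_2\le\frac\Lambda{y_+},\qquad \|\mathcal G_{1\mathcal S}\|_2\le\frac{\Lambda\sqrt t}{y_+},\qquad \|\mathcal G_{\mathcal S\mathcal S}\|_2\le\frac{\Lambda t}{y_+}. \tag{7.4}
$$
In particular, at most $\Lambda$ eigenvalues satisfy $|\nu_j|\le2y_+$. For these, (6.3) with $\epsilon$ in place of $\beta$ shows that $\mathbf d_j=Y_{\mathcal S}^*\boldsymbol\varphi_j/\gamma$ has $\|\mathbf d_j\|^2=t(1+o(1))$.

**The vector field.** Let $\mathbf n,\mathbf n'$ be independent standard Gaussian vectors in $\mathbb R^M$, independent of everything else. On the space of matrices $Y_{\mathcal S}$, define
$$
U=\mathbf p\mathbf q^*,\qquad \mathbf p=y_+\operatorname{Im}\mathcal G_{11}\mathbf n,\qquad \mathbf q=y_+\operatorname{Im}\mathcal G_{\mathcal S1}\mathbf n' .
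$$
We have $\partial\mathcal G/\partial Y_{i\mu}=-\mathcal G(\mathbf e_i\mathbf e_\mu^*+\mathbf e_\mu\mathbf e_i^*)\mathcal G$. Together with (7.4), this gives
$$\|\mathbf p\|\le\Lambda,\qquad \|\mathbf q\|\le\Lambda\sqrt t,\qquad \|\nabla U\|_2\le\Lambda t/y_+.$$
The Gaussian divergence $\nabla^*U=N\operatorname{Tr}Y_{\mathcal S}^*U-\operatorname{div}U$ therefore satisfies
$$
\mathbb E(\nabla^*U)^2\le N\,\mathbb E\|U\|_2^2+\mathbb E\|\nabla U\|_2^2\le\Lambda t^2/y_+^2 .
$$

Let $\mathcal U$ be the symmetric block matrix that perturbs $\mathcal G^{-1}$ in the direction $U$, and put
$$\mathcal U_{jl}=\langle\mathbf u_j,\mathcal U\mathbf u_l\rangle=\langle\boldsymbol\varphi_j,U\mathbf d_l\rangle+\langle\boldsymbol\varphi_l,U\mathbf d_j\rangle.$$
Let $\chi\ge0$ be smooth, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Define
$$J=\sum_{j\le n}\chi(\nu_j/y_+)\,\mathcal U_{jj}.$$
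Since $|J|\le\Lambda t$, integration by parts gives
$$
\mathbb E\,\partial_UJ=\mathbb E\,J\,\nabla^*U\le\Lambda t^2/y_+. \tag{7.5}
$$

**A lower bound on $\partial_UJ$.** The terms in which the derivative falls on $\chi$ or on $U$ are $O(\Lambda t^2/y_+)$. The remaining terms are $\chi(\nu_j/y_+)\ddot\nu_j$, where $\ddot\nu_j$ is the second derivative of $\nu_j$ in the fixed direction $U$. By perturbation theory and (7.2), for $|\nu_j|\le y_+$,
$$
\frac{\ddot\nu_j}2=\frac{\|U^*\boldsymbol\varphi_j\|^2}\gamma+\sum_{l\ne j}\frac{\mathcal U_{jl}^2}{\nu_j-\nu_l}=\sum_{l\ne j,\ |\nu_l|\le2y_+}\frac{\mathcal U_{jl}^2}{\nu_j-\nu_l}+O\big(|\langle\mathcal U\mathbf u_j,\mathcal G\,\mathcal U\mathbf u_j\rangle|\big).
$$
The error is $O(\Lambda t^2/y_+)$ by (7.4). The pairs with $j,l\le n$ combine into divided differences of $\chi(\cdot/y_+)$ and also contribute $O(\Lambda t^2/y_+)$. The pairs with $j\le n<l$ are always nonnegative. Thus (7.5) yields
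$$
\mathbb E\,\frac{\chi(\nu_n/y_+)\,\mathcal U_{n,n+1}^2}{\nu_n-\nu_{n+1}}\le\frac{\Lambda t^2}{y_+}.
$$
When both eigenvalues lie in $[-y_+/2,y_+/2]$, the average of $\mathcal U_{n,n+1}^2$ over $\mathbf n,\mathbf n'$ is at least $c\|\mathbf d_n\|^4$. With high probability this is at least $ct^2$. Markov's inequality finishes the proof. ∎

**Lemma 7.3.** The estimates (7.1) hold for matrices with Gaussian last columns.

*Proof.* The first estimate is Lemma 7.2 with $\epsilon$ small. For the second, let $(s_j)$ be independent uniform signs, and put $\Gamma=\sum_js_j\boldsymbol\varphi_j^0(\boldsymbol\varphi_j^0)^*$. The orthogonal matrix $\Gamma$ commutes with $H_{k_0}$ and is independent of the Gaussian columns. Hence $\Gamma H_N\Gamma$ has the law of $H_N$. It has the same eigenvalues, and its eigenvector components are
$$
\langle\mathbf w_p,\Gamma\boldsymbol\varphi_\alpha\rangle=\sum_js_j\langle\mathbf w_p,\boldsymbol\varphi_j^0\rangle\langle\boldsymbol\varphi_j^0,\boldsymbol\varphi_\alpha\rangle .
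$$
Condition on $X$. By (6.3) for $A_{\mathbf w}$ and polarization, the covariance of the sums indexed by $(p,\alpha)$ and $(q,\alpha')$ is
$$\delta_{\alpha\alpha'}N^{-1}\langle\mathbf w_p,|\Pi_*|^2\mathbf w_q\rangle+O_\prec(N^{-\beta/2}).$$
By (6.4), each summand is $O_\prec(N^{-4\beta})$. Lindeberg's central limit theorem, with its third-moment error bound, gives the claim. ∎

### 7.3. Comparison and proof of Theorem 2.5

It remains to transfer (7.1) to general $X$. We first replace $\mathbf Z$ by a smooth function of $X$.

**Regularization.** Take $\epsilon$ much smaller than $\delta$, and put $y_-=N^{-2\delta}\eta_*$. Let $\chi_1$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-\frac14]$ and to $1$ on $[\frac14,\infty)$. With $\mathcal N_{y_-}$ as in (5.1), define
$$
\tilde\nu_j=-y_++\int_{-y_+}^{y_+}\chi_1\big(\mathcal N_{y_-}(x)-j+\tfrac12\big)\,dx,
$$
$$
\tilde Z_{\alpha pq}=c_3\int_{-y_+}^{y_+}\operatorname{Im}\mathcal G_{\mathbf w_p\mathbf w_q}(x+iy_-)\,\chi_1'\big(\mathcal N_{y_-}(x)-\alpha+\tfrac12\big)\,dx,
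$$
where $c_3^{-1}=\int\chi_1'(\Theta(s)-\frac12)(1+s^2)^{-1}ds$. By (7.3), with high probability
$$
\sum_j\frac{y_+^2}{\nu_j^2+y_+^2}\big(1+\langle\mathbf w_p,\boldsymbol\varphi_j\rangle^2\big)\le\Lambda. \tag{7.6}
$$
So the $L^1([-y_+,y_+])$ distance between $\mathcal N_{y_-}$ and the sharp counting function is at most $\Lambda y_-$. Hence $\tilde\nu_j$ is within $\Lambda y_-$ of the point of $[-y_+,y_+]$ nearest to $\nu_j$.

On $\Omega$, let $|x-\nu_\alpha|\le\frac12N^{-\delta}\eta_*$. By (7.6), the eigenvalues other than $\nu_\alpha$ contribute $\alpha-1+O(\Lambda N^{-2\delta})$ to $\mathcal N_{y_-}(x)$. They contribute $O(\Lambda N^{-2\delta}/y_-)$ to $\operatorname{Im}\mathcal G_{\mathbf w_p\mathbf w_q}(x+iy_-)$. By monotonicity of $\mathcal N_{y_-}$, the integrand of $\tilde Z_{\alpha pq}$ vanishes unless $|x-\nu_\alpha|\le Cy_-$. Therefore, on $\Omega$ and with high probability,
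$$
\tilde Z_{\alpha pq}=\langle\mathbf w_p,\boldsymbol\varphi_\alpha\rangle\langle\boldsymbol\varphi_\alpha,\mathbf w_q\rangle+O(\Lambda N^{-2\delta}). \tag{7.7}
$$

**Replacement.** Let $\Psi$ be a function of boundedly many variables $\tilde\nu_j/\eta_*$ and $\tilde Z_{\alpha pq}$, whose derivatives of order $0,\dots,3$ are bounded by $N^{C\beta}$. We claim that replacing the last $N-k_0$ columns by Gaussian ones changes $\mathbb E\Psi$ by $O(N^{-\tau'})$.

From now on $\Lambda$ denotes $N^{C\beta}$. By (7.2), the bounds (7.3) then hold at $x+iy_-$ and $x+2iy_-$ for all $|x|\le y_+$. We replace the entries $X_{i\mu}$ with $\mu>k_0$ one at a time. Every intermediate matrix satisfies (1.1).

Use the index $i$ for the vector $\mathbf o_i=O\mathbf e_i$, and the index $w$ for any of the vectors $\mathbf w_p/\sqrt N$. Put
$$\pi_i=\theta_*\|\Pi_*\mathbf o_i\|+\sum_w|\Pi_{wi}|.$$
Since $\sum_i\mathbf o_i\mathbf o_i^*=I$ and $\theta_*\|\Pi_*\|\le1$, we have $\pi_i\le C$ and $\sum_i\pi_i^2\le CN\theta_*^2$. By (7.3),
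$$
|\mathcal G_{\mu\mu}|\le\Lambda,\qquad |\mathcal G_{w\mu}|+|\operatorname{Im}\mathcal G_{ww}|\le\Lambda\theta_*,\qquad |\mathcal G_{i\mu}|+|\mathcal G_{wi}|\le\Lambda\pi_i,\qquad |\mathcal G_{ii}|\le\Lambda\pi_i/\theta_* . \tag{7.8}
$$
Write $\partial=\partial/\partial X_{i\mu}$, so that $\partial\mathcal G=-\mathcal G(\mathbf o_i\mathbf e_\mu^*+\mathbf e_\mu\mathbf o_i^*)\mathcal G$. The derivative of each quantity in (7.8) is at most $\Lambda/\theta_*$ times its stated bound. Since $|X_{i\mu}|/\theta_*\prec h_*^{1/2}$, a continuity argument shows that (7.8) persists as $X_{i\mu}$ is moved to $0$.

The variables $\tilde\nu_j/\eta_*$ and $\tilde Z_{\alpha pq}$ depend on $X$ through $\operatorname{Tr}\log(H_N-\omega)$, whose derivative is $2\mathcal G_{i\mu}$, and through $\theta_*^{-1}\operatorname{Im}\mathcal G_{ww}$. By (7.8), the first two derivatives of these are $O(\Lambda\pi_i)$ and $O(\Lambda\pi_i/\theta_*)$.

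Their third derivatives are $O(\Lambda\pi_i^2/\theta_*)$. To see this, note that the index $i$ occurs three times in each monomial.

- A monomial without $\mathcal G_{ii}$ is $O(\Lambda\pi_i^3)$.
- A monomial with $\mathcal G_{ii}$ is $O(\Lambda\pi_i^2/\theta_*)$. In $\partial^3\mathcal G_{ww}$, such a monomial also contains $\mathcal G_{w\mu}$, which supplies a further factor $\theta_*$.

Hence $|\partial^3\Psi|\le\Lambda\pi_i^2/\theta_*$. Expand to third order about $X_{i\mu}=0$. The first two moments match, so the total error is at most
$$
\Lambda\,(N-k_0)\,N^{-3/2}\,\theta_*^{-1}\sum_i\pi_i^2\le\Lambda h_*^{1/2}\le N^{-\tau'}
$$
if $\beta_0$ is small enough. This proves the claim.

**Conclusion.** First let $\Psi$ be a smooth cutoff on the differences $\tilde\nu_\alpha-\tilde\nu_{\alpha\pm1}$ at scale $N^{-\delta}\eta_*$. Lemma 7.2 then gives $\mathbb P(\Omega^c)=O(N^{-c})$ for general $X$.

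Next let $\Psi$ be a mollification of $F$ at scale $N^{-\delta}$. By (7.7), replacing the columns changes $\mathbb EF(\mathbf Z)$ by $O(N^{-c})$. The same holds for $\mathbb EF(\mathbf Z^{\rm G})$, which is the expectation of a bounded Lipschitz function of $(\nu_\alpha/\eta_*)_\alpha$. So (7.1) follows from Lemma 7.3, and Theorem 2.5 follows from Lemma 7.1. ∎

## 8. Proofs of the corollaries

*Proof of Corollary 2.6.* Mark the quantities for $\Sigma=I$ with a superscript $0$. They are given by
$$z=1+\phi+\phi^{1/2}(\zeta+\zeta^{-1}),\qquad v^0(z)=1+\phi^{1/2}\zeta,\qquad |\zeta|>1.$$
Put $\vartheta=\vartheta_a$, which satisfies $\vartheta\asymp(a/K)^{1/3}$ and $\vartheta\le\pi-c$. Put also $\bar v=1+\phi^{1/2}e^{i\vartheta}$ and $s=\phi^{1/2}/(K\vartheta)$. Then
$$\gamma_a^0=|\bar v|^2\asymp1+\phi,\qquad R:=\operatorname{dist}(\bar v,\mathcal P)\ge c\phi^{1/2}(d_*+\vartheta).$$

By interlacing and the limit used for (3.7), the distribution functions of $N\varrho$ and $N\varrho^0$ differ by $O(1)$. Hence $|m-m^0|\le C/(N\eta)$. Let $\epsilon=\tau/6$. We claim that $|\gamma_a-\gamma_a^0|\le K^\epsilon s$.

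The comparison of distribution functions gives the lower bound on $\gamma_a$, and also the upper bound unless $a$ is bounded. For bounded $a$ we use [BKYY, Theorem 2.3], by which the largest non-outlier eigenvalue is $(1+\phi^{1/2})^2+O_\prec(\phi^{1/2}K^{-2/3})$. If $\gamma_a-\gamma_a^0>K^\epsilon s$, this contradicts Theorem 2.2 with $\eta=(\gamma_a-\gamma_a^0)/2$.

Let $z=\gamma_a+i\eta$ with $\eta=K^\epsilon s$. Then $cK^\epsilon\le\ell(z)\le CK^{2\epsilon}$. On the disc of radius $\eta/2$ about $z$,
$$
|v-\bar v|\le|v-v^0|+|v^0-\bar v|\le C\phi^{1/2}\vartheta\,(K^{-\epsilon}+K^\epsilon/a)\le CK^{-\epsilon}R .
$$
The last step uses $a(d_*+\vartheta)/\vartheta\ge c(a+K^{1/3}d_*)\ge cK^{\tau/3}$.

Cauchy's estimate and (3.2) now give $\eta'|v'(\gamma_a+i\eta')|\le CK^{-\epsilon}R$ for all $\eta'\le\eta$. So $v(\gamma_a+i\eta')=\bar v+o(R)$ for $\eta/N\le\eta'\le\eta$. Since $\operatorname{Im}v$ is increasing, $\ell(\gamma_a+i\eta/N)\le C\ell(z)/N<1$. Thus $\eta_a$ lies in this range. We conclude that
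$$\Delta_a\le CK^{-\epsilon},\qquad V(z_a)=(1+o(1))\,N^{-1}\Sigma|\Sigma-\bar v|^{-2},$$
which is the claim. ∎

*Proof of Corollary 2.7.* Evaluate all quantities at $z_a$, and write $y=\operatorname{Im}v$. By Cauchy–Schwarz and $h>0$, we have $|z_a|\le|v|(1+\sqrt{M/N})$. From $1=N\eta_ay/|v|^2$ and $\eta_a\le y$, we get $\eta_a\le|v|N^{-1/2}$. Finally, $|z_a-v|\le C$ if $|v|\ge2\|\Sigma\|$. Together these give
$$|v|\asymp1,\qquad \eta_a\le CN^{-1/2},\qquad N\eta_ay\asymp1.$$
By (3.3), $|B|\ge c(h+y^2)$. Therefore
$$\eta_a|v'|\le C\min\big(y,(Ny^3)^{-1}\big)\le CN^{-1/4},$$
which proves the first claim.

An index that violates the distance condition has $y\le N^{-1/4+\tau}$, and hence $\eta_a\ge cN^{-3/4-\tau}$. Since $\ell(z_a)=1$, the interval $[\gamma_a-\eta_a,\gamma_a+\eta_a]$ contains at most three classical locations. All classical locations lie in a bounded interval, so there are $O(N^{3/4+\tau})$ such indices. ∎

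## References

[BS] Z. Bai, J. Silverstein, *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed., Springer, 2010.

[BBP] J. Baik, G. Ben Arous, S. Péché, Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices, Ann. Probab. 33 (2005).

[BDWW] Z. Bao, X. Ding, J. Wang, K. Wang, Statistical inference for principal components of spiked covariance matrices, Ann. Statist. 50 (2022).

[BW] Z. Bao, D. Wang, Eigenvector distribution in the critical regime of BBP transition, Probab. Theory Related Fields 182 (2022).

[BWZ] Z. Bao, D. Wang, Y. Zhu, Eigenvector distribution of random matrices under critical finite-rank deformations, arXiv:2605.30779.

[Be] L. Benigni, Eigenvectors distribution and quantum unique ergodicity for deformed Wigner ensemble, arXiv:1711.07103.

[BL] L. Benigni, P. Lopatto, Quantitative eigenvector universality for generalized Wigner matrices, arXiv:2606.06419.

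[Bi] P. Biane, On the free convolution with a semi-circular distribution, Indiana Univ. Math. J. 46 (1997).

[BKYY] A. Bloemendal, A. Knowles, H.-T. Yau, J. Yin, On the principal components of sample covariance matrices, Probab. Theory Related Fields 164 (2016); arXiv:1404.0788.

[BY] P. Bourgade, H.-T. Yau, The eigenvector moment flow and local quantum unique ergodicity, Comm. Math. Phys. 350 (2017).

[CM] C. Cheng, A. Montanari, Dimension free ridge regression, Ann. Statist. 52 (2024).

[CEH] G. Cipolloni, L. Erdős, J. Henheik, Eigenstate thermalisation at the edge for Wigner matrices, arXiv:2309.05488.

[CES] G. Cipolloni, L. Erdős, D. Schröder, Eigenstate thermalization hypothesis for Wigner matrices, Comm. Math. Phys. 388 (2021).

[DLY] X. Ding, Y. Li, F. Yang, Eigenvector distributions and optimal shrinkage estimators for large covariance and precision matrices, arXiv:2404.14751.

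[DY] X. Ding, F. Yang, Spiked separable covariance matrices and principal components, Ann. Statist. 49 (2021).

[ETH] *Eigenstate thermalization hypothesis for sample covariance matrices with general covariance*, arXiv:2612.09201.

[HL] J. Huang, B. Landon, Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general β and potentials, Probab. Theory Related Fields 175 (2019).

[KY1] A. Knowles, J. Yin, Eigenvector distribution of Wigner matrices, Probab. Theory Related Fields 155 (2013).

[KY2] A. Knowles, J. Yin, Anisotropic local laws for random matrices, Probab. Theory Related Fields 169 (2017).

[LLM] B. Landon, P. Lopatto, J. Marcinek, Comparison theorem for some extremal eigenvalue statistics, Ann. Probab. 48 (2020).

[LP] O. Ledoit, S. Péché, Eigenvectors of some large sample covariance matrix ensembles, Probab. Theory Related Fields 151 (2011).

[LiP] Z. Lin, G. Pan, Eigenvector overlaps in large sample covariance matrices and nonlinear shrinkage estimators, arXiv:2404.18173.

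[MM] R. Ma, T. Misiakiewicz, The anisotropic local law for sample covariance matrices under quadratic-form concentration, arXiv:2609.09440.

[Pa] D. Paul, Asymptotics of sample eigenstructure for a large dimensional spiked covariance model, Statist. Sinica 17 (2007).

[QF] *Sample covariance matrices under quadratic-form concentration: An anisotropic local law and Tracy–Widom fluctuations at a random edge*, arXiv:2612.24223.

[Se] W. Seo, Asymptotics of ultra-high-dimensional generalized spiked sample covariance matrix, arXiv:2604.26178.

[SB] J. Silverstein, Z. Bai, On the empirical distribution of eigenvalues of a class of large dimensional random matrices, J. Multivariate Anal. 54 (1995).

[SC] J. Silverstein, S.-I. Choi, Analysis of the limiting spectral distribution of large dimensional random matrices, J. Multivariate Anal. 54 (1995).

[vSW] P. von Soosten, S. Warzel, Random characteristics for Wigner matrices, Electron. Commun. Probab. 24 (2019).

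[TV] T. Tao, V. Vu, Random matrices: universal properties of eigenvectors, Random Matrices Theory Appl. 1 (2012).
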